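# Roots over high extensions of finite fields by iterating one map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doliskani and Schost reduced $t$-th root extraction in $\mathbb F_{p^n}$ to $t$-th root extraction in $\mathbb F_{p^s}$, where $s$ is the order of $p$ modulo the prime $t$. We give an elementary, self-contained proof of their theorem, with the same hypotheses and cost. A single iterate of the map $y\mapsto\lambda y^{p^s}+c$ is an affine function. Its slope decides whether a root exists, and its constant term gives the reduction. The proof uses no traces, no fast minimal-polynomial algorithm and no fast Euclidean algorithm.

## 1. The theorem

We use the model of [4]. Let $p$ be a prime, $q=p^n$, and $K=\mathbb F_q=\mathbb F_p[X]/(f)$ with $f$ monic and irreducible of degree $n$. Let $x$ be the class of $X$. Elements of $K$ are stored as polynomials in $x$ of degree less than $n$.

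We count operations in $\mathbb F_p$, and may test equality and draw uniform random elements. Multiplication in $K$ costs $O(\mathsf M(n))$. A *modular composition*, which substitutes $\xi\in K$ for $x$ in $y\in K$ to give $y(\xi)$, costs $\mathsf C(n)$. As in [4], $n\le \mathsf M(n)=O(\mathsf C(n))$. Logarithms in cost bounds are taken to be at least $1$.

A *$t$-th root extraction in $\mathbb F_{p^s}$* is one call to a routine that takes a monic irreducible $g$ of degree $s$ and a $t$-th power in $\mathbb F_p[Z]/(g)$, and returns one of its $t$-th roots.

**Theorem** (Doliskani–Schost [4, Theorem 1]). *Let $t$ be a prime factor of $q-1$, and let $s$ be the order of $p$ modulo $t$. Given $a\in K^*$, one can decide whether $a$ is a $t$-th power, and if so compute a $t$-th root of $a$, by a Las Vegas algorithm that uses an expected*
$$O\bigl(s\,\mathsf M(n)\log p+\mathsf C(n)\log n\bigr)$$
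*operations in $\mathbb F_p$ and at most one $t$-th root extraction in $\mathbb F_{p^s}$.*

## 2. Previous work and what is new

Before [4], the factoring algorithm of Kaltofen and Shoup [6] gave $t$-th roots in an expected $O((\mathsf M(t)\mathsf M(n)\log p+t\,\mathsf C(n)+\mathsf C(t)\mathsf M(n))\log n)$ operations; see [4, §2]. Barreto and Voloch [1] gave fast algorithms under arithmetic restrictions on $p$, $n$ and $t$.

The simplest proof of the full theorem that I know is the original one. Brieulle, De Feo, Doliskani, Flori and Schost [2, §2.1] adapt it to other extensions, keeping its structure and its auxiliary algorithm. Narayanan [7, §3] gives a related doubling algorithm for Hilbert's Theorem 90, but only for a multiplier in the fixed field, which does not cover general $a$.

What is new here is the proof. It has two simplifications.

**One map replaces the trace calculation and the recurrences.** The proof in [4] first runs a separate test for $t$-th powers. It then expands the trace of an unknown root and rewrites the cofactor as a sum of partial norms. It evaluates this sum through three coupled sequences, each with an even and an odd recurrence. To make the trace nonzero, it randomizes $a$ and later undoes the randomization.

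Here the test and the reduction are the two coefficients of one iterate $F^\ell$, computed by ordinary repeated squaring. Correctness follows because $F$ commutes with $F^\ell$. No formula for the constant term is needed.

**Two substantial subroutines are removed.** The proof in [4] invokes Shoup's minimal-polynomial algorithm [8], which rests on transposed modular composition and on recovering a linear recurrence. It also invokes the fast extended Euclidean algorithm to divide in $K$.

Here the minimal polynomial is read off from a product of at most $s$ elements of $K$. The only inverse needed is supplied by the commutation identity. Thus the only subroutines left are those in the statement of the theorem.

I use two known devices, and justify both below. Storing an automorphism as the image of $x$, and powering it by modular composition, is due to von zur Gathen and Shoup [3]. Reading a minimal polynomial from its value at $x$ is Gordon's method [5].

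## 3. Proof

We use two textbook facts.

* *Euler's criterion.* If $t\mid r-1$, then $w\in\mathbb F_r^*$ is a $t$-th power in $\mathbb F_r$ exactly when $w^{(r-1)/t}=1$.
* The minimal polynomial of $z\in K$ over $\mathbb F_p$ is the product of $Z-w$ over the distinct elements $w$ among $z,z^p,z^{p^2},\dots$

Since $p^n\equiv1\pmod t$, we have $s\mid n$. Put
$$Q=p^s,\qquad \ell=n/s,\qquad \lambda=a^{(Q-1)/t}.$$
For $c\in K$, define $F\colon K\to K$ by
$$F(y)=\lambda y^Q+c,$$
and write $F^\ell$ for its $\ell$-fold iterate.

> **Algorithm.**
>
> 1. Choose $c\in K$ uniformly at random and compute $F^\ell$. It has the form $y\mapsto Ny+b$.
> 2. If $N\ne1$, answer "not a $t$-th power" and stop. Otherwise, if $b=0$, go back to step 1.
> 3. Put $z=ab^t$, find $\beta\in\mathbb F_Q$ with $\beta^t=z$, and return $\beta\lambda b^{Q-2}$.

### Correctness

The map $y\mapsto y^Q$ is additive, so $F(y)-F(y')=\lambda(y-y')^Q$. Applying this $\ell$ times gives
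$$F^\ell(y)-F^\ell(0)=\lambda^{1+Q+\dots+Q^{\ell-1}}\,y^{q}=a^{(q-1)/t}\,y .$$
So $F^\ell(y)=Ny+b$, with $N=a^{(q-1)/t}$ and $b=F^\ell(0)$. By Euler's criterion, $a$ is a $t$-th power exactly when $N=1$.

Suppose that $N=1$ and $b\neq0$. Since $F$ commutes with $F^\ell$,
$$\lambda b^Q+c=F(F^\ell(0))=F^\ell(F(0))=c+b .$$
Therefore
$$z^{(Q-1)/t}=\lambda b^{Q-1}=1. \tag{1}$$
In particular $z^{Q-1}=1$, so $z\in\mathbb F_Q^*$. By (1) and Euler's criterion, $\beta$ exists. By (1) again, $\lambda b^{Q-2}=1/b$. The output is therefore $\beta/b$, whose $t$-th power is $z/b^t=a$.

### Number of trials

Since $\lambda\ne0$, the successive iterates $c,\ \lambda c^Q+c,\ \dots$ of $0$ are polynomials in $c$ of degrees $1,Q,Q^2,\dots$ Thus $b$ has degree $Q^{\ell-1}=q/Q$ in $c$, and vanishes with probability at most $1/Q\le 1/2$. The expected number of executions of step 1 is at most $2$.

### Computing the iterate

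Consider maps $G(y)=u\,\tau(y)+v$, where $u,v\in K$ and $\tau$ is an automorphism of $K$. Store such a map as $(u,v,\tau(x))$. For example, $F$ is stored as $(\lambda,c,x^Q)$. Applying $\tau$ takes one modular composition, because $\tau(y)=y(\tau(x))$.

If $G'$ is stored as $(u',v',\xi')$, substitution shows that $G\circ G'$ is a map of the same kind, stored as
$$\bigl(u\,\tau(u'),\ \ u\,\tau(v')+v,\ \ \tau(\xi')\bigr). \tag{2}$$
This costs $O(\mathsf C(n))$, so repeated squaring computes $F^\ell$ in $O(\mathsf C(n)\log n)$ operations. The first two entries of the result are $N$ and $b$, since $v=G(0)$ and $u=G(1)-G(0)$ for every such map.

### Finding $\beta$

Compute $z,z^p,z^{p^2},\dots$ until $z$ recurs. This takes $d\le s$ steps, because $z\in\mathbb F_Q$, and we have $\mathbb F_p(z)=\mathbb F_{p^d}$.

If $d<s$, the prime $t$ does not divide $p^d-1$, by the definition of $s$. Take $\beta=z^e$, where $1\le e<p^d$ and $et\equiv1\pmod{p^d-1}$.

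If $d=s$, let $g$ be the minimal polynomial of $z$ over $\mathbb F_p$. Compute in $K$ the product
$$g(x)=(x-z)(x-z^p)\cdots(x-z^{p^{s-1}}).$$
The polynomial that stores this element is $g \bmod f$. It equals $g$ if $s<n$ and $g-f$ if $s=n$, so we now know $g$.

The map $Z\mapsto z$ is an isomorphism $\mathbb F_p[Z]/(g)\to\mathbb F_Q$, so $Z$ is a $t$-th power modulo $g$. One root extraction gives a polynomial $h$ of degree less than $s$ with $h^t\equiv Z\pmod g$. Compute $\beta=h(z)$ by Horner's rule.

### Total cost

The trials cost an expected $O(\mathsf C(n)\log n)$ operations. The remaining work in $K$ consists of:

* at most five powers with exponent at most $Q$, namely $\lambda$, $x^Q$, $b^t$, $z^e$ and $b^{Q-2}$;
* at most $s$ powers with exponent $p$;
* $O(s)$ further additions, subtractions and multiplications.

This is $O(s\log p)$ ring operations in $K$, hence $O(s\,\mathsf M(n)\log p)$ operations in $\mathbb F_p$. There is at most one root extraction in $\mathbb F_{p^s}$. The theorem is proved. $\qquad\blacksquare$

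## 4. An example and a remark

Neither is needed for the proof.

**Example.** Take $K=\mathbb F_5[X]/(X^4-2)$, $t=3$ and $a=1+3x+3x^2+x^3$. Then $s=\ell=2$, $Q=25$, $x^Q=-x$ and $\lambda=a^8=2+2x+3x^2+2x^3$. The choice $c=1+2x$ gives
$$F^2(y)=y+(x^3-x^2).$$
So $a$ is a cube, $b=x^3-x^2$, and $z=ab^3=x^2$. From $(x-z)(x-z^5)=x^2-2$ we read off $g=Z^2-2$. A cube root of $Z$ modulo $g$ is $2-Z$. With this choice the output is $(2-x^2)/b=1+x$.

**Relation to the trace method.** If $a=\gamma^t$, then $\gamma F(y)=(\gamma y)^Q+\gamma c$, and hence $\gamma b=\operatorname{Tr}_{K/\mathbb F_Q}(\gamma c)$. So $b$ is the classical resolvent from Hilbert's Theorem 90, and $z$ is the same subfield element that Doliskani and Schost reach. The idea of reducing to this element is theirs. Their recurrences are essentially coordinates of the composition law (2). Defining $b$ as $F^\ell(0)$ gives its key identity, its probability of vanishing and its fast computation without deriving any of those formulas.

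## References

1. P. S. L. M. Barreto and J. F. Voloch, *Efficient computation of roots in finite fields*, Des. Codes Cryptogr. 39 (2006), 275–280.
2. L. Brieulle, L. De Feo, J. Doliskani, J.-P. Flori and É. Schost, *Computing isomorphisms and embeddings of finite fields*, Math. Comp. 88 (2019), 1391–1426; arXiv:1705.01221.
3. J. von zur Gathen and V. Shoup, *Computing Frobenius maps and factoring polynomials*, Comput. Complexity 2 (1992), 187–224.
4. J. Doliskani and É. Schost, *Taking roots over high extensions of finite fields*, Math. Comp. 83 (2014), 435–446; arXiv:1110.4350. Numbering and comparisons refer to the arXiv version.
5. J. A. Gordon, *Very simple method to find the minimum polynomial of an arbitrary nonzero element of a finite field*, Electronics Letters 12 (1976), 663–664.
6. E. Kaltofen and V. Shoup, *Fast polynomial factorization over high algebraic extensions of finite fields*, Proc. ISSAC 1997, 184–188.
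7. A. K. Narayanan, *Fast computation of isomorphisms between finite fields using elliptic curves*, arXiv:1604.03072.
8. V. Shoup, *Fast construction of irreducible polynomials over finite fields*, J. Symbolic Comput. 17 (1994), 371–391.
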